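\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\homo}{\mathsf{H}}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Sparsifying Cycles with a Low-Stretch Tree\\ and Its Application to Shortest Homology Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\KK$ be a simplicial complex with $m$ weighted edges, and let $g$ be the rank of $\homo_1(\KK)$ over $\ZZ_2$. The best known worst-case bound for computing a shortest basis of $\homo_1(\KK)$ is $\Ot(m^\omega)$, the cost of multiplying two $m\times m$ matrices, even when $\KK$ is a graph. We give Monte Carlo algorithms that go below this bound.

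For unit weights we find a shortest homology basis in $\Ot(m^2)$ time, for every $g$ and without fast matrix multiplication. The exponent $2$ is optimal unless the rank of a sparse binary matrix can be computed in truly subquadratic time. For arbitrary non-negative weights we find a $(1+\varepsilon)$-approximation in $\Ot(m^2/\varepsilon)$ time and an exact solution in $\Ot(m^2+g\,m^{2-1/(\omega-1)})$ time. With the current bounds for rectangular matrix multiplication, the exact problem is also solved in $O(m^{2.147})$ time for every $g$.

The main tool is a sparsification theorem. Any $O(m)$ cycles can be replaced by vectors with $\Ot(m)$ nonzero entries in total, each of which differs from its cycle by a sum of fundamental cycles of no larger weight.
\end{abstract}

\section{Introduction}

A basis of the first homology group lists the holes of a space, and a basis made of short cycles also tells where they are. This has motivated a long line of work on the \emph{shortest homology basis} problem: given a simplicial complex with weighted edges, find cycles of least total weight whose classes form a basis of $\homo_1$ over $\ZZ_2$. For a graph this is the minimum cycle basis problem~\cite{horton}. Special algorithms are known for surfaces~\cite{bcfn,ew}, while the analogous problem for higher homology groups is NP-hard~\cite{cf}.

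Consider a general complex with $m$ edges, a $2$-skeleton of size $n\ge m$, and first Betti number $g$. Dey, Sun, and Wang~\cite{dsw} solved the problem in $O(n^4)$ time. Busaryev, Cabello, Chen, Dey, and Wang~\cite{bccdw} used annotations to obtain $O(n^\omega+n^2g^{\omega-1})$, and Dey, Li, and Wang~\cite{dlw} reduced this to $O(n^\omega+n^2g)$. With randomization, Amaldi et al.~\cite{amaldi} reached $O(m^\omega)$ for graphs. Rathod~\cite{rathod} and Dhar, Natarajan, and Rathod~\cite{dnr} reached $\Ot(m^\omega)$ for complexes. The latter paper also gives the bound $\Ot(n^2g+nmg^2+mg^3)$, which is nearly quadratic for constant $g$.

\paragraph{Sparsification.}
Boundary matrices are sparse, so Wiedemann's method~\cite{wiedemann} finds their rank in nearly quadratic time. Two obstacles keep the method from producing a shortest basis. First, the matrix that matters also contains the cycles themselves, and these may have $\Theta(m^2)$ edges altogether. Second, the method returns ranks and random linear combinations, whereas we have to select individual cycles.

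We remove the first obstacle by choosing coordinates carefully. A spanning tree expresses a cycle $z$ as a sum of fundamental cycles. If the fundamental cycles are offered to the greedy algorithm too, those no heavier than $z$ are already spanned when $z$ is examined, so they can be dropped from the sum. We show that for a suitable low-stretch tree only polylogarithmically many terms remain on average. Low-stretch trees have been used to bound the weight of cycle bases~\cite{elr}. Here the stretch affects only the running time, and the answer stays exact.

For the second obstacle, we show that a column basis of a sparse matrix can be read off from $O(\log^2 m)$ random kernel vectors of random submatrices. The closest result we know is by Fischer and Schmidt~\cite{fs}, who find in nearly quadratic time a spanning set of linear size, which need not be independent.

\paragraph{Applications.}
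We obtain the following Monte Carlo algorithms.
\begin{enumerate}
\item For weights in $\{1,\dots,W\}$, a shortest homology basis can be computed in $\Ot(Wm^2)$ time (Theorem~\ref{thm:integer}). In particular, unweighted complexes take $\Ot(m^2)$ time, whatever the value of $g$.
\item For arbitrary non-negative weights, a shortest homology basis can be computed in time
\[
\Ot\bigl(\min\{\,m^2+g\,m^{2-1/(\omega-1)},\ m^{\theta}\,\}\bigr),
\]
where $\theta$ is the exponent of Casacuberta and Kyng~\cite{ck} for sparse matrix inversion (Theorem~\ref{thm:general}). Since $\omega-(3-\frac1{\omega-1})=\frac{(\omega-2)^2}{\omega-1}$, this is polynomially smaller than $m^\omega$ for every $\omega>2$. Recent preprints bring the exponent of matrix multiplication down to $9/4$~\cite{abz,openai,uznanski}. With their bounds our running time is $\Ot(m^2)$ for $g\le m^{0.79}$ and $O(m^{2.147})$ for all $g$. With the older bounds used in~\cite{ck} it is $O(m^{2.214})$, against $O(m^{2.373})$.
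\item For arbitrary non-negative weights and every $g$, a basis within a factor $1+\varepsilon$ of the optimum can be computed in $\Ot(m^2/\varepsilon)$ time (Theorem~\ref{thm:approx}).
\end{enumerate}
All three results apply to minimum cycle bases of graphs, and only the second uses fast matrix multiplication. One would like an exact $\Ot(m^2)$ algorithm for all weights and all $g$ at once. We do not achieve this. We show that it would give a nearly quadratic algorithm for the column rank profile of a sparse matrix, which to our knowledge is open.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes notation and Section~\ref{sec:matrix} develops the sparse matrix operations. Section~\ref{sec:sparsify} proves the sparsification theorem, and Section~\ref{sec:optimal} derives the three algorithms. Section~\ref{sec:limits} gives the reductions from matrix problems, and Section~\ref{sec:conclusions} lists what remains open. Three auxiliary propositions that are essentially known are proved in the appendix.

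\section{Background}\label{sec:background}

\paragraph{Homology.}
Let $\KK$ be a connected simplicial complex, given by its $2$-skeleton. Its $1$-skeleton is a graph $(V,E)$ with $m$ edges. We assume that this graph is not a tree, so $|V|\le m$. Like any graph with $m$ edges, it contains $O(m^{3/2})$ triangles. Coefficients are in $\ZZ_2$, and a $1$-chain is identified with a set of edges. We write $\Z_1$ and $\B_1$ for the spaces of cycles and boundaries, $\homo_1=\Z_1/\B_1$, and $g=\dim\homo_1$. Cycles are \emph{homology independent} if their classes are linearly independent, and they form a \emph{homology basis} if their classes form a basis of $\homo_1$. The number of edges of a cycle $z$ is $|z|$, and $\|S\|=\sum_{z\in S}|z|$ for a list $S$ of cycles.

Let $T$ be a spanning tree. As in~\cite{bccdw}, an edge $e\notin T$ is a \emph{sentinel edge}, and the unique nonzero cycle $\gamma(T,e)$ in $T+e$ is its \emph{sentinel cycle}. The sentinel cycles form a basis of $\Z_1$, and
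\begin{equation}\label{eq:sentinel}
z=\sum_{e\in z\setminus T}\gamma(T,e)\qquad\text{for all }z\in\Z_1 .
\end{equation}
Thus the \emph{sentinel coordinates} of a cycle are obtained by ignoring its tree edges.

\paragraph{Model.}
Arithmetic on weights takes unit time, and $\Ot$ hides powers of $\log m$. An event holds \emph{with high probability} (w.h.p.) if its failure probability can be made at most $m^{-c}$, for any constant $c$, by adjusting constants in the algorithm. A run that exceeds its time bound is stopped and counts as a failure. Our algorithms make polynomially many calls to subroutines that succeed w.h.p. By the union bound, we may analyze them as if these calls never failed.

Let $\omega_k$ be the infimum of the exponents for multiplying an $m\times m^k$ matrix by an $m^k\times m$ matrix over $\ZZ_2$. Let $\kappa\in(0,1]$ solve $\omega_\kappa=3-\kappa$. We fix arbitrary constants $\omega>\omega_1$ and $\theta>3-\kappa$, and put
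\[
\tau(m,g)=\min\{\,m^2+g\,m^{2-1/(\omega-1)},\ m^\theta\,\}.
\]
Our proofs do not depend on the values of these constants. For numerical statements we use the bound $\omega_k\le 1+k+\frac1{4k}$ for $k\ge\frac12$. It originates in~\cite{openai,uznanski} and is proved over every field in~\cite{abz}. It gives $\omega_1\le 9/4$ and $\kappa\ge(2+\sqrt2)/4$, so we may take $\theta=2.1465$.

\paragraph{Optimization problem.}
Each edge has a weight $w(e)\ge0$. Weights are summed over the edges of a cycle and over the cycles of a set.

\begin{problem}
Given $\KK$ and $w$, find a homology basis $H$ that minimizes $w(H)$.
\end{problem}

For real $t$ and a set $S$ of cycles, let $\V_t(S)$ be the space spanned by $\B_1$ and the cycles of $S$ of weight at most $t$. Put $\V_t=\V_t(\Z_1)$.

\begin{proposition}\label{prop:criterion}
A homology basis $H$ is shortest if and only if $\V_t(H)=\V_t$ for all $t$.
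\end{proposition}
\begin{proof}
Exactly $\dim(\V_t(H)/\B_1)$ cycles of $H$ have weight at most $t$. Hence
\[
w(H)=\int_0^\infty\bigl(g-\dim(\V_t(H)/\B_1)\bigr)\,dt,
\]
where the integrand is a right-continuous step function. We always have $\V_t(H)\subseteq\V_t$, and the greedy basis attains equality for all $t$.
\end{proof}

We search among the candidate cycles of Horton~\cite{horton}. Amaldi et al.~\cite{amaldi} showed that they can be pruned to quadratic total size. The appendix has a short proof of the version we need.

\begin{proposition}\label{prop:candidates}
In $\Ot(m^2)$ time we can compute a list $\Pi$ of cycles, sorted by weight, such that $\|\Pi\|=\Ot(m^2)$ and, w.h.p., $\V_t(\Pi)=\V_t$ for all $t$.
\end{proposition}

\section{Sparse Matrix Operations}\label{sec:matrix}

We call a binary matrix \emph{sparse} if it has at most $m$ rows and $\Ot(m)$ columns and nonzero entries. A matrix is identified with its list of columns.

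\begin{definition}[Relative bases]
Let $[P\mid Q]$ be a matrix. A \emph{basis of $Q$ modulo $P$} is a set of columns of $Q$ whose images form a basis of $\spn[P\mid Q]/\spn P$. The \emph{earliest basis} of $Q$ modulo $P$ consists of the columns of $Q$ that are not spanned by the columns to their left in $[P\mid Q]$.
\end{definition}

When $P$ is empty, the positions of the earliest basis are also known as the column rank profile. Random values are drawn from a field $\FF\supseteq\ZZ_2$ whose size is a sufficiently large polynomial in $m$. An operation in $\FF$ takes $\Ot(1)$ time, and binary vectors are independent over $\FF$ if and only if they are independent over $\ZZ_2$. We start from the following form of Wiedemann's algorithm~\cite{ek,ks,wiedemann}, proved in the appendix.

\begin{proposition}\label{prop:kernel}
Let $A$ be a sparse matrix with at most $r$ rows, where $r\ge1$. In $\Ot(rm)$ time we can, w.h.p., draw a uniformly random vector from the kernel of $A$ over $\FF$, and likewise from the kernel of $A^T$.
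\end{proposition}

A nonzero linear form vanishes at a uniformly random vector with probability $1/|\FF|$. This gives two tests, each correct w.h.p.
\begin{itemize}
\item[(T1)] Draw $x\in\ker A$. Then $x_j=0$ if and only if column $j$ is not spanned by the other columns.
\item[(T2)] Draw $\phi\in\ker A^T$. For a fixed binary vector $a$, we have $\phi^Ta=0$ if and only if $a\in\spn A$.
\end{itemize}
The first test alone is enough to select a basis.

\begin{proposition}[Column basis]\label{prop:basis}
Let $[P\mid Q]$ be a sparse matrix with at most $r$ rows, where $r\ge1$. In $\Ot(rm)$ time we can compute, w.h.p., a basis of $Q$ modulo $P$.
\end{proposition}
\begin{proof}
Let $Q$ have $c\ge1$ columns and put $k=\lceil\log_2(2c)\rceil$. We grow a set $I$ of columns of $Q$ that is independent modulo $P$, starting with $I=\emptyset$.

In one round, give the columns of $Q\setminus I$ independent uniform labels in $[0,1]$. Let $S_p$ be the set of those with label at most $p$. Let $L_p$ consist of the members of $S_p$ that are not spanned by the other columns of $[P\mid I\mid S_p]$. Choose $p$ uniformly from $\{2^{-1},\dots,2^{-k}\}$, compute $L_p$ by (T1), and add it to $I$. No member of $L_p$ takes part in a linear dependence of $[P\mid I\mid S_p]$, so $I$ remains independent modulo $P$.

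To measure the progress of a round, take all spans and ranks modulo the matrix $[P\mid I]$ at its start. Suppose that $d=\rank Q\ge1$. For a column $a\in Q\setminus I$, let $q_p(a)$ be the probability that $a\notin\spn(S_p\setminus\{a\})$. This event is independent of the label of $a$, so $\EE|L_p|=p\sum_a q_p(a)$. On the other hand, $\rank S_{2p}-\rank S_p$ is at most the number of columns that have a label in $(p,2p]$ and lie outside $\spn S_p$. The expectation of this number is also $p\sum_a q_p(a)$. Therefore
\[
\sum_{i=1}^k\EE|L_{2^{-i}}|\ \ge\ \EE\rank S_1-\EE\rank S_{2^{-k}}\ \ge\ d-c\,2^{-k}\ \ge\ \frac d2 .
\]
So a round multiplies the expectation of $d$ by at most $1-\frac1{2k}$. By Markov's inequality, $d=0$ w.h.p.\ after $O(\log^2m)$ rounds. Each round takes $\Ot(rm)$ time.
\end{proof}

The telescoping sum is a discrete form of the area theorem of coding theory~\cite{akt}. Lists with many more than $m$ vectors are handled by the sampling lemma of Karger, Klein, and Tarjan~\cite{kkt}.

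\begin{proposition}[Sampling]\label{prop:sampling}
Let $X$ be a list of $m^{O(1)}$ vectors in $\ZZ_2^m$. Consider a process that works in rounds. A round forms a \emph{sample} $S$ by taking each member of $X$ independently with probability $p=\min\{1,2m/|X|\}$. It then deletes from $X$ at least the sampled vectors and every vector spanned by the sampled vectors that precede it. Then, w.h.p., $X$ is empty after $O(\log m)$ rounds and each sample has $O(m)$ members.
\end{proposition}
\begin{proof}
Call a vector exposed if it is not spanned by the sampled vectors preceding it. Being exposed is independent of being sampled. The vectors that are both exposed and sampled are linearly independent, so there are at most $m$ of them. Hence at most $m/p$ vectors are exposed in expectation. Only exposed vectors survive, and none survives if $p=1$. So each round at least halves the expectation of $|X|$. Markov's inequality bounds the number of rounds, and Chernoff's bound gives $|S|=O(m)$.
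\end{proof}

\begin{proposition}\label{prop:boundary}
In $\Ot(m^2)$ time we can find, w.h.p., a set $\Delta$ of at most $m$ triangle boundaries that is a basis of $\B_1$.
\end{proposition}
\begin{proof}
Let $X$ list the $O(m^{3/2})$ triangle boundaries and let $\Delta=\emptyset$. In each round draw a sample $S$, and add to $\Delta$ a basis of $S$ modulo $\Delta$ using Proposition~\ref{prop:basis}. Then use (T2) to delete from $X$ all members of $\spn\Delta$. A round takes $\Ot(m^2)$ time, and Proposition~\ref{prop:sampling} applies.
\end{proof}

The remaining two operations are needed only for Theorem~\ref{thm:general}. The first follows from the work of Eberly et al.~\cite{eggsv} and of Casacuberta and Kyng~\cite{ck}, as the appendix explains.

\begin{proposition}\label{prop:inverse}
Any $g$ rows of the inverse of a sparse invertible matrix can be computed, w.h.p., in $\Ot(\tau(m,g))$ time.
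\end{proposition}

\begin{proposition}[Earliest basis]\label{prop:earliest}
Let $[P\mid Q]$ be a sparse matrix of full row rank, and let $Q$ have rank $g$ modulo $P$. The earliest basis of $Q$ modulo $P$ can be computed, w.h.p., in $\Ot(\tau(m,g))$ time.
\end{proposition}
\begin{proof}
Fix an integer $b$ with $1\le b\le m$. By Proposition~\ref{prop:basis}, the rank modulo $P$ of any prefix of $Q$ can be found in $\Ot(m^2)$ time. If $g=0$ we are done. Otherwise, use binary search to cut $Q$ into $k=\lceil g/b\rceil$ consecutive blocks $Q_1,\dots,Q_k$, each of which raises the rank by at most $b$. Compute a basis $B_0$ of $P$ and, for each $j\ge1$, a basis $B_j$ of $Q_j$ modulo $[P\mid Q_1\mid\cdots\mid Q_{j-1}]$. So far we have spent $\Ot((1+g/b)m^2)$ time.

The matrix $B=[B_0\mid\cdots\mid B_k]$ is sparse and invertible. For $j\ge1$, let $Y_j$ consist of the rows of $B^{-1}$ that correspond to $B_j$. These are $g$ rows altogether, and we compute them by Proposition~\ref{prop:inverse}. On the space $\spn[P\mid Q_1\mid\cdots\mid Q_j]=\spn[B_0\mid\cdots\mid B_j]$, the kernel of $Y_j$ is $\spn[P\mid Q_1\mid\cdots\mid Q_{j-1}]$. Hence a column of $Q_j$ belongs to the required basis if and only if its image belongs to the earliest basis of $Y_jQ_j$.

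Forming all the products $Y_jQ_j$ takes $\Ot(bm)$ time. The earliest basis of a dense matrix with at most $b$ rows and $c$ columns can be found in $O(\lceil c/b\rceil b^\omega)$ time, by processing $b$ columns at once~\cite[Proposition 3.2 and proof of Theorem 5.2]{bccdw}. Apart from Proposition~\ref{prop:inverse}, the total time is therefore
\[
\Ot\bigl((1+g/b)\,m^2+m\,b^{\omega-1}\bigr).
\]
The choice $b=\lceil m^{1/(\omega-1)}\rceil$ gives the first bound in $\tau$. For the second, take $b=\lceil m^\kappa\rceil$, so that the first term is $O(m^{3-\kappa})$. A square product splits into $m^{1-\kappa}$ rectangular ones, so $\omega_1\le\omega_\kappa+1-\kappa$. Together with $\omega_1\ge2$ this gives
\[
1+\kappa(\omega_1-1)=\omega_1-(1-\kappa)(\omega_1-1)\le\omega_\kappa<\theta .
\]
The second term is thus $O(m^\theta)$ if the dense eliminations use an exponent close enough to $\omega_1$.
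\end{proof}

Locating pivots through sparse rank computations is also the idea behind the persistence algorithm of Chen and Kerber~\cite{chenkerber}.

\section{Sparsifying Cycles}\label{sec:sparsify}

For a spanning tree $T$, write $\lambda(e)=w(\gamma(T,e))$ if $e$ is a sentinel edge, and $\lambda(e)=0$ if $e\in T$.

\begin{definition}[Truncation]
The \emph{truncation} of a cycle $z$ with respect to $T$ is the cycle
\[
\bar z=\sum_{e\in z,\ \lambda(e)>w(z)}\gamma(T,e).
\]
\end{definition}

We store $\bar z$ only through its sentinel coordinates. By~\eqref{eq:sentinel},
\begin{equation}\label{eq:difference}
z+\bar z\ \text{ is a sum of sentinel cycles, each of weight at most } w(z).
\end{equation}
This holds for every tree. We now choose one that makes the truncations of a given list $S$ of $O(m)$ cycles sparse. We use the following theorem of Elkin, Emek, Spielman, and Teng.

\smallskip
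\noindent{\bf Low-stretch trees}~\cite{eest}. {\it Given a connected multigraph with $M$ edges of positive lengths $\ell$, one can compute in $O(M\log^2M)$ time a spanning tree $T$ with $\sum_e d_T(e)/\ell(e)=O(M\log^3M)$. Here $d_T(e)$ is the distance in $T$ between the endpoints of $e$.}

\paragraph{Step 1: Computing loads.}
Each cycle of $S$ with positive weight distributes one unit of load among its edges, in proportion to their weights. An edge with $w(e)>0$ receives
\[
\mu(e)=\sum_{z\in S,\ e\in z}\frac{w(e)}{w(z)},
\]
and the total load is at most $|S|$.

\paragraph{Step 2: Computing the tree.}
Contract a maximal forest $T_0$ of zero-weight edges, and discard the other zero-weight edges, which have become loops. Replace each remaining edge $e$ by $1+\lceil\mu(e)\rceil$ parallel copies of length $w(e)$. Compute a low-stretch tree of this multigraph, and add $T_0$ to it to obtain a spanning tree $T$ of $(V,E)$.

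\paragraph{Step 3: Truncating.}
Compute all values $\lambda(e)$ from distances to a root and lowest common ancestors in $T$. For each $z\in S$, list the edges $e\in z$ with $\lambda(e)>w(z)$.

\begin{theorem}\label{thm:sparsify}
Given a list $S$ of $O(m)$ cycles, these steps take $\Ot(m+\|S\|)$ time and produce a spanning tree with the following properties.
\begin{itemize}
\item[\textup{(a)}] In sentinel coordinates, the truncations of the cycles of $S$ have $O(m\log^3m)$ nonzero entries in total.
\item[\textup{(b)}] If no edge has weight more than $W$, then $\sum_e\lambda(e)=O(Wm\log^3m)$.
\end{itemize}
\end{theorem}
\begin{proof}
The multigraph has at most $2m+|S|=O(m)$ edges, which gives the running time. Adding $T_0$ does not change tree distances. A zero-weight edge has its endpoints joined in $T_0$, so it has $\lambda(e)=0$. Every edge satisfies $\lambda(e)\le w(e)+d_T(e)$. The bound on the stretch therefore gives
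\begin{equation}\label{eq:stretch}
\sum_{e:\,w(e)>0}(1+\mu(e))\,\frac{\lambda(e)}{w(e)}=O(m\log^3m),
\end{equation}
and (b) follows.

If $w(z)=0$, then $\bar z=0$. Otherwise $\bar z$ has at most $\sum_{e\in z}\lambda(e)/w(z)$ nonzero coordinates, since each of them contributes more than $1$ to this sum. Summing over the cycles of $S$ with positive weight gives $\sum_{e:\,w(e)>0}\mu(e)\lambda(e)/w(e)$. So (a) follows from~\eqref{eq:stretch} as well.
\end{proof}

\section{Optimal Homology Bases}\label{sec:optimal}

All algorithms in this section first compute the candidate list $\Pi$ and the boundary basis $\Delta$, in $\Ot(m^2)$ time (Propositions~\ref{prop:candidates} and~\ref{prop:boundary}). This also gives $g=m-|V|+1-|\Delta|$, and we assume $g\ge1$.

\subsection{Arbitrary weights}

We keep a set $H$ of cycles and a sorted list $X$ of pending candidates. Initially $H=\emptyset$ and $X=\Pi$. The following round is repeated until $X$ is empty.

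\paragraph{Step 1: Sparsifying a sample.}
Draw a sample $S$ from $X$ as in Proposition~\ref{prop:sampling}, and apply Theorem~\ref{thm:sparsify} to $H\cup S$. Let $R$ list the cycles of $H\cup S$ together with all sentinel cycles of the resulting tree. Sort $R$ by weight, with the sentinel cycles first in case of ties. Obtain $Q$ from $R$ by truncating the members of $H\cup S$, without changing the order. We write $\Delta$ and $Q$ in sentinel coordinates. The sentinel cycles become unit vectors, so $[\Delta\mid Q]$ is sparse and has full row rank.

\paragraph{Step 2: Updating the basis.}
Compute the earliest basis $q_1,\dots,q_g$ of $Q$ modulo $\Delta$ by Proposition~\ref{prop:earliest}. Let $h_1,\dots,h_g$ be the cycles at the same positions in $R$, and put $H'=\{h_1,\dots,h_g\}$.

By~\eqref{eq:difference}, each entry of $R$ differs from the corresponding entry of $Q$ by a sum of sentinel cycles that precede it in both lists. Corresponding prefixes of $R$ and $Q$ therefore have the same span. It follows that $H'$ is the earliest basis of $R$ modulo $\Delta$. In particular $H'$ is a homology basis, and
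\begin{align}
\V_t(H')&\supseteq\V_t(H\cup S)&&\text{for all }t,\label{eq:monotone}\\
\B_1+\spn(h_1,\dots,h_i)&=\B_1+\spn(q_1,\dots,q_i)&&\text{for }0\le i\le g.\label{eq:flag}
\end{align}

\paragraph{Step 3: Discarding candidates.}
Compute the last $g$ rows $y_1,\dots,y_g$ of $[\Delta\mid q_1\cdots q_g]^{-1}$ by Proposition~\ref{prop:inverse}. Regard them as functions on $E$ that vanish on tree edges, and extend them to cycles by summation. Together they form an annotation in the sense of~\cite{bccdw}. Evaluating the full annotation on every candidate would be too slow, so we use random combinations, as Amaldi et al.~\cite{amaldi} do. Draw $\xi_1,\dots,\xi_g\in\FF$ uniformly and compute the suffix sums
\[
\phi_i=\sum_{j>i}\xi_jy_j\qquad(0\le i\le g).
\]
For $z\in X$, let $i$ be the number of cycles of $H'$ with weight at most $w(z)$. By~\eqref{eq:flag}, $z\in\V_{w(z)}(H')$ if and only if $y_j(z)=0$ for all $j>i$. With high probability this is equivalent to $\phi_i(z)=0$. Delete from $X$ every $z$ with $\phi_i(z)=0$, and replace $H$ by $H'$.

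\begin{theorem}\label{thm:general}
For arbitrary non-negative weights, a shortest homology basis can be computed, w.h.p., in time
\[
\Ot\bigl(\min\{\,m^2+g\,m^{2-1/(\omega-1)},\ m^\theta\,\}\bigr).
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:monotone} the spaces $\V_t(H)$ only grow, so a deleted cycle $z$ stays in $\V_{w(z)}(H)$. When $X$ is empty we thus have $\V_t(H)\supseteq\V_t(\Pi)=\V_t$ for all $t$. By Proposition~\ref{prop:criterion}, $H$ is then shortest.

If $z\in X$ is sampled, or is spanned by sampled cycles that precede it, then $z\in\V_{w(z)}(S)$. By~\eqref{eq:monotone}, Step 3 deletes it. So there are $O(\log m)$ rounds, by Proposition~\ref{prop:sampling}.

In each round, the matrix operations take $\Ot(\tau(m,g))$ time. Sparsification takes $\Ot(m+\|H\|+\|S\|)=\Ot(m^2)$ time. Writing down $H'$ and all the $\phi_i$ takes $\Ot(gm)$ time, and the tests take $\Ot(\|\Pi\|)=\Ot(m^2)$ time.
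\end{proof}

\subsection{Small integer weights}

Cycles of equal weight may be selected in any order. This lets us replace Propositions~\ref{prop:inverse} and~\ref{prop:earliest} by the faster Proposition~\ref{prop:basis}, applied to one weight at a time. Even an unweighted complex can need cycles of many different lengths. However, Theorem~\ref{thm:sparsify}(b) shows that few coordinates remain relevant when the cycles are long.

A set $H$ of cycles is \emph{complete at $t$} if it is homology independent, its members have weight at most $t$, and $\B_1+\spn H=\V_t$. A \emph{fingerprint} of a subspace $U\subseteq\Z_1$ is a random function $\phi\colon E\to\FF$ whose sum over any cycle of $U$ is zero, and whose sum over any fixed cycle outside $U$ is nonzero w.h.p. Let $\Pi(t_0,t]$ be the part of $\Pi$ with weights in $(t_0,t]$.

\begin{proposition}\label{prop:extend}
Let $t_0<t$ and let $H$ be complete at $t_0$. In $\Ot(m^2)$ time we can compute, w.h.p., a set $J$ such that $H\cup J$ is complete at $t$, together with a fingerprint of $\V_t$. If the edge weights lie in $\{1,\dots,W\}$, $t$ is a positive integer, and $t_0=t-1$, then the time is also
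\[
\Ot\bigl(Wm^2/t+Wm+\|H\|+\|\Pi(t-1,t]\|\bigr).
\]
\end{proposition}
\begin{proof}
Start with $J=\emptyset$ and $X=\Pi(t_0,t]$. Perform the following round, and repeat it until $X$ is empty. The set $J$ will always be independent modulo $\V_{t_0}$ and consist of cycles of weight at most $t$.

Draw a sample $S$ from $X$ (empty if $X$ is), and apply Theorem~\ref{thm:sparsify} to $H\cup J\cup S$. Let $U\subseteq\V_t$ be spanned by $\V_{t_0}$, $J$, $S$, and the sentinel cycles of weight at most $t$. We compute a basis of $U/\V_{t_0}$ and a fingerprint of $U$.

Let $r$ be the number of sentinel edges with $\lambda(e)>t_0$, and let $\pi\colon\Z_1\to\ZZ_2^r$ keep only their coordinates. The kernel of $\pi$ is spanned by sentinel cycles of weight at most $t_0$, so it lies in $\V_{t_0}$. Form three matrices:
\begin{itemize}
\item $P$ has the columns $\pi(z)$ for $z\in\Delta\cup H$;
\item $Q_1$ has the unit columns $\pi(\gamma(T,e))$ for the sentinel edges with $t_0<\lambda(e)\le t$;
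\item $Q_2$ has the columns $\pi(\bar z)$ for $z\in J\cup S$.
\end{itemize}
Every $h\in H$ has weight at most $t_0$, so $\pi(h)=\pi(\bar h)$ by~\eqref{eq:difference}. Hence $[P\mid Q_1\mid Q_2]$ is sparse, by Theorem~\ref{thm:sparsify}(a). Since $\spn P=\pi(\V_{t_0})$, the map $\pi$ induces an isomorphism from $\Z_1/\V_{t_0}$ to $\ZZ_2^r/\spn P$. Every $z\in J\cup S$ has weight at most $t$, so~\eqref{eq:difference} shows that $\pi(z)$ and $\pi(\bar z)$ agree modulo $\spn Q_1$. In particular,
\[
U=\pi^{-1}\bigl(\spn[P\mid Q_1\mid Q_2]\bigr).
\]

Use Proposition~\ref{prop:basis} to compute a basis of $Q_1$ modulo $P$ and a basis of $Q_2$ modulo $[P\mid Q_1]$. The untruncated cycles behind the selected columns form a basis of $U/\V_{t_0}$, and they become the new $J$. Test (T2) for $[P\mid Q_1\mid Q_2]$ gives a fingerprint of $U$, once the random vector is extended by zero to all other edges. Use it to delete from $X$ the cycles that lie in $U$.

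By Proposition~\ref{prop:sampling} there are $O(\log m)$ rounds. The spaces $U$ grow from round to round. The last one contains $\V_{t_0}$ and $\Pi(t_0,t]$, so it equals $\V_t$. This proves correctness.

A round takes $\Ot((r+1)m+\|H\|+\|J\|+\|\Pi(t_0,t]\|)$ time, counting both the old and the new $J$. This is always $\Ot(m^2)$. In the integer case, $\lambda(e)>t_0$ means $\lambda(e)\ge t$, so $r=\Ot(Wm/t)$ by Theorem~\ref{thm:sparsify}(b). Moreover, $J$ has at most $r$ cycles, each with at most $t$ edges, so $\|J\|=\Ot(Wm)$.
\end{proof}

\begin{theorem}\label{thm:integer}
If the edge weights lie in $\{1,\dots,W\}$, a shortest homology basis can be computed, w.h.p., in $\Ot(Wm^2)$ time.
\end{theorem}
\begin{proof}
We maintain an integer $a$, a fingerprint of $\V_a$, and a set $H$ that is complete at $a$ and satisfies $\V_s(H)=\V_s$ for all $s\le a$. Initially $a=0$ and $H=\emptyset$. Test (T2) for $\Delta$ provides a fingerprint of $\V_0=\B_1$.

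Scan the cycles of $\Pi$ of weight more than $a$, in order, until the fingerprint finds one outside $\V_a$. If there is none, then $\V_a=\Z_1$, and $H$ is a shortest basis by Proposition~\ref{prop:criterion}. Otherwise let $t$ be the weight of that cycle. Then $\V_s=\V_a$ for $a\le s<t$, so $H$ is complete at $t-1$. Apply Proposition~\ref{prop:extend} with $t_0=t-1$, add $J$ to $H$, and set $a=t$. This restores the invariant, and we resume the scan.

The scans examine each cycle at most once, in $\Ot(m^2)$ time overall. The sentinel cycles of any tree contain a homology basis. By Theorem~\ref{thm:sparsify}(b), a shortest basis therefore has weight $\Ot(Wm)$. Since $H$ is always part of the final shortest basis, $\|H\|\le w(H)=\Ot(Wm)$ throughout. Each call to Proposition~\ref{prop:extend} adds a cycle, so there are at most $g\le m$ calls, and their values of $t$ are distinct positive integers. Their total cost is
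\[
\Ot\Bigl(\sum_{i=1}^{g}\frac{Wm^2}{i}+g\,Wm+\|\Pi\|\Bigr)=\Ot(Wm^2).\qedhere
\]
\end{proof}

\subsection{Approximation}

\begin{theorem}\label{thm:approx}
For arbitrary non-negative weights and $0<\varepsilon\le1$, a homology basis of weight at most $1+\varepsilon$ times the optimum can be computed, w.h.p., in $\Ot(m^2/\varepsilon)$ time.
\end{theorem}
\begin{proof}
Let $w_1\le\dots\le w_g$ be the weights in a shortest basis. By Proposition~\ref{prop:criterion}, $w_j$ is the least $t$ with $\dim(\V_t/\B_1)\ge j$, and so it is the weight of a member of $\Pi$. Proposition~\ref{prop:extend} with $H=\emptyset$ and $t_0=-1$ computes a basis of $\V_t/\B_1$ for any $t\ge0$. Thus we can find any one $w_j$ in $\Ot(m^2)$ time by binary search in $\Pi$.

If $\varepsilon<1/m$, we find all the $w_j$ and apply Proposition~\ref{prop:extend} at their distinct values in increasing order. This gives a shortest basis in $\Ot(gm^2)=\Ot(m^2/\varepsilon)$ time. Otherwise we find only $w_g$. If $w_g=0$, the call with $t=0$ gives a shortest basis.

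In the remaining case put $\delta=\varepsilon/2$ and $s_i=(1+\delta)^i\,\delta w_g/m$. Starting from $H=\emptyset$ and $t_0=-1$, use Proposition~\ref{prop:extend} to make $H$ complete at $s_0,s_1,\dots$ in turn, until $s_i\ge w_g$. This takes $O(\varepsilon^{-1}\log m)$ calls. The set $H$ has at least $j$ members as soon as $s_i\ge w_j$. Its $j$th member therefore has weight at most $\max\{s_0,(1+\delta)w_j\}$. Hence
\[
w(H)\le g\,s_0+(1+\delta)\sum_jw_j\le(1+\varepsilon)\sum_jw_j.\qedhere
\]
\end{proof}

\section{Reductions from Matrix Problems}\label{sec:limits}

Edelsbrunner and Parsa~\cite{ep} reduced the rank of a sparse binary matrix to the Betti numbers of a $2$-complex. Part (a) below is a form of their result, and part (b) adds weights to it.

\begin{proposition}\label{prop:reduction}
Let $A$ be a binary matrix with at most $N$ rows, columns, and nonzero entries. In $O(N)$ time we can build
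\begin{itemize}
\item[\textup{(a)}] a complex of size $O(N)$ whose first Betti number determines $\rank A$;
\item[\textup{(b)}] a complex of size $O(N)$, with positive integer weights $O(N)$, in which any shortest homology basis determines the earliest basis of $A$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $A$ have $r$ rows and columns $a_1,\dots,a_c$. Take hollow triangles $x_1,\dots,x_r,y_1,\dots,y_c$ that share one vertex and are otherwise disjoint. For each $j$, let $v_0v_1\dots v_\ell$ be the closed walk that goes once around $y_j$ and once around each $x_i$ with $A_{ij}=1$. Attach a disk along it, using new vertices $o,u_0,\dots,u_{\ell-1}$ and the triangles
\[
v_kv_{k+1}u_k,\qquad v_{k+1}u_ku_{k+1},\qquad u_ku_{k+1}o\qquad(k\bmod\ell).
\]
The result is a simplicial complex of size $O(N)$. Its first homology group is generated by the $[x_i]$ and $[y_j]$, subject to $[y_j]=\sum_iA_{ij}[x_i]$. So the group is $\ZZ_2^r$, with $[y_j]=a_j$.

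For (a), fill in the triangles $y_j$. The first Betti number becomes $r-\rank A$.

For (b), leave them hollow. Give weight $j$ to the edges of $y_j$, and weight $3c+1$ to all other edges. A cycle of weight at most $3c$ is a union of triangles $y_j$. So for $t\le3c$ the space $\V_t/\B_1$ is spanned by the $a_j$ with $3j\le t$. By Proposition~\ref{prop:criterion}, a shortest basis contains a cycle of weight $3j$ if and only if $a_j$ is in the earliest basis of $A$.
\end{proof}

By (a), finding any homology basis in $O(m^{2-\delta})$ time, for some $0<\delta\le1$, would give the rank of a sparse binary matrix in $O(N^{2-\delta})$ time. We know of no such improvement on Wiedemann's bound. In this conditional sense Theorem~\ref{thm:integer} has the optimal exponent for bounded $W$. So do Theorem~\ref{thm:approx} for fixed $\varepsilon$, since it also returns a basis.

\section{Conclusions}\label{sec:conclusions}

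Truncating cycles with respect to a low-stretch tree turns the shortest homology basis problem into sparse linear algebra. This gives nearly quadratic time when the weights are bounded positive integers, when $g\le m^{1/(\omega-1)}$, or when a fixed relative error is allowed. In all other cases the running time is at most the best known bound for inverting one sparse matrix.

The main open question is whether $\Ot(m^2)$ time suffices for the exact problem with arbitrary weights and large $g$. By Proposition~\ref{prop:reduction}(b), this requires finding the earliest basis of a sparse matrix as fast as Proposition~\ref{prop:basis} finds an arbitrary one. Also, although the sparsification is deterministic, our matrix operations and tests are not. We do not improve the deterministic bound of Dey, Li, and Wang~\cite{dlw}.

\appendix
\section{Deferred proofs}

\noindent{\bf Proof of Proposition~\ref{prop:candidates}.}
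Let $c$ be a large constant. Give each edge a random secondary weight from $\{1,\dots,m^c\}$, and let $w'$ be the pair of primary and secondary weights, compared lexicographically. Apply the isolation lemma~\cite{mvv} to the $w$-shortest simple paths between each pair of vertices. It shows that w.h.p.\ all $w'$-shortest paths are unique. Compute the shortest path tree $T_s$ of every vertex $s$, in $\Ot(m^2)$ time overall. For an edge $e=uv\notin T_s$, let $h(s,e)$ be one plus the sum of the depths of $u$ and $v$ in $T_s$, counted in edges. The cycle $\gamma(T_s,e)$ has at most $h(s,e)$ edges and can be listed in $O(h(s,e))$ time.

Order the vertices at random as $s_1,s_2,\dots$, and put $\gamma(T_{s_i},e)$ into $\Pi$ whenever $h(s_i,e)\le(c\,m\ln m)/i$. Then $\|\Pi\|\le\sum_i m\cdot(c\,m\ln m)/i=\Ot(m^2)$, and $\Pi$ can be listed and sorted within this time.

Let $M$ be a basis of $\Z_1$ chosen greedily with respect to $w'$, independently of the order of the vertices. Since $\V_t(M)=\V_t$ for all $t$, it suffices to show that $M\subseteq\Pi$ w.h.p. A cycle $z\in M$ is not a sum of $w'$-lighter cycles, and in particular it is a simple cycle. Let $s$ be any of its vertices. By~\eqref{eq:sentinel}, some edge $e=uv\in z\setminus T_s$ satisfies $w'(\gamma(T_s,e))\ge w'(z)$. Now $z-e$ consists of a path from $s$ to $u$ and a path from $s$ to $v$. Writing $d'$ for the $w'$-distance, we get
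\[
w'(\gamma(T_s,e))\le d'(s,u)+w'(e)+d'(s,v)\le w'(z).
\]
Equality must hold, so both paths are shortest, and by uniqueness they lie in $T_s$. Hence $z=\gamma(T_s,e)$ and $h(s,e)=|z|$. Thus $z$ is missed only if none of its $|z|$ vertices is among the first $\lfloor(c\,m\ln m)/|z|\rfloor$. This has probability $O(m^{-c})$, and $|M|\le m$.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:kernel}.}
We may assume $r\le m$. Let $C$ be $A$ or $A^T$, and let $\rho\le r$ be its rank. The case $\rho=0$ is trivial. Put $M=C^TDCD'$, where $D$ and $D'$ are diagonal with random nonzero entries from $\FF$. By the Cauchy--Binet formula, the sum of the principal $\rho\times\rho$ minors of $M$ is
\[
\sum_{|I|=|J|=\rho}\det(C_{I,J})^2\prod_{i\in I}D_{ii}\prod_{j\in J}D'_{jj}.
\]
This is a nonzero polynomial of degree $2\rho$ in the random entries, so its value is nonzero w.h.p. In that case $M$ has rank $\rho$ and has $\rho$ nonzero eigenvalues, counted with multiplicity. It follows that $\ker M=\ker(CD')$, that the whole space is $\ker M\oplus\im M$, and that $M$ is invertible on $\im M$.

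Let $f$ be the minimal polynomial of $M$ on $\im M$. Then $\deg f\le r$ and $f(0)\ne0$. For random vectors $u$ and $v$, the sequence $u^TM^{i}v$, $i\ge1$, has minimal polynomial $f$ w.h.p.~\cite{ks,wiedemann}. The Berlekamp--Massey algorithm recovers $f$ from the first $2r$ terms in $O(r^2)$ operations. The map $f(M)$ vanishes on $\im M$ and is multiplication by $f(0)$ on $\ker M$. Hence $D'f(M)y$ is uniform in $\ker C$ for a fresh uniform vector $y$. We have used $O(r)$ products of $M$ with a vector, each taking $\Ot(m)$ time.\qed

\medskip
\noindent{\bf Proof of Proposition~\ref{prop:inverse}.}
We work over $\FF$. By transposing, we may compute columns instead of rows. A proposed answer can be checked in $\Ot(gm)$ time by multiplying it with the given matrix $B$. So it suffices to succeed with constant probability and repeat.

Casacuberta and Kyng~\cite[Section 2]{ck} invert an $m\times m$ matrix over a finite field in an expected $m^{3-\kappa+o(1)}$ operations, provided that its products with vectors take $m^{1+o(1)}$ operations. This gives the bound $m^\theta$.

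For the other bound put $s=\lceil m^{1/(\omega-1)}\rceil$ and $k=\lceil m/s\rceil$, and pad $B$ with an identity block to order $ks$. Let $u$ be the $ks\times s$ matrix made of $k$ stacked identity matrices. Eberly et al.~\cite[Sections 2--4]{eggsv} prove the following. For a random diagonal matrix $D$ and a random butterfly matrix $U$, with probability at least $1/2$ the matrix $C=DUBD$ satisfies
\[
C^{-1}=[\,u\mid Cu\mid\cdots\mid C^{k-1}u\,]\ \Gamma^{-1}\ [\,u\mid C^Tu\mid\cdots\mid(C^T)^{k-1}u\,]^T,
\]
where $\Gamma$ is the block Hankel matrix with blocks $u^TC^iu$, $1\le i<2k$. Products of $C$ or $C^T$ with a vector take $\Ot(m)$ time, and $\Gamma$ is computed in $\Ot(m^2)$ time. In $\Ot(ks^\omega)$ further time they write $\Gamma^{-1}$ as a difference of two products, each of a block Hankel and a block Toeplitz matrix.

Apply this factorization to a block of $s$ vectors. Each outer factor needs $O(ks)$ products of a vector with $C$, $u$, or $u^T$, using Horner's rule for the left factor. This takes $\Ot(m^2)$ time. The middle factor needs four products of $s\times s$ polynomial matrices of degree $O(k)$, which take $\Ot(ks^\omega)=\Ot(m^2)$ time. Since $B^{-1}=DC^{-1}DU$, any $s$ columns of $B^{-1}$ cost $\Ot(m^2)$ time. Repeating this $\lceil g/s\rceil$ times gives $\Ot(m^2+g\,m^{2-1/(\omega-1)})$.\qed

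\end{document}
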